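\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{re}{Remark}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\uR}{\underline{R}}
\title{Sharp blow-up criterion, universal blow-up profile and rogue peakon stability for a Camassa-Holm type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Camassa-Holm type equation $m_t+mu+(mu)_x=0$, $m=u-u_{xx}$, with data in $H^s(\R)$, $s>3/2$. We prove that the solution is global if and only if $u_0\ge u_{0x}$ on $\R$. Every other solution blows up with the same profile, the negative rogue peakon: if $T$ is the life span, then $(T-t)u+e^{-|x-X(t)|}\to0$ in $H^1$, where $X(t)=\ln(T-t)-\ln|\ln(T-t)|+\kappa$. No smallness, symmetry or nondegeneracy is assumed. The positive rogue peakon, in contrast, is unstable. Under a condition on the right tail of the datum, global $H^2$ solutions converge after rescaling to an explicit plateau and become asymptotically orthogonal to all peakons.
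\end{abstract}

\section{Introduction and rogue peakons}

The subject of this paper is the Camassa-Holm (CH) type equation
\begin{equation}\label{eq}
m_t+mu+(mu)_x=0,\qquad m=u-u_{xx},\qquad u(x,0)=u_0(x),\quad x\in\R .
\end{equation}
It is a scalar reduction of a two-component system of Xia, Qiao and Zhou \cite{XQZ}. Zhu, Zeng, Jiang, Xia and Qiao \cite{Z} wrote down its Lax pair and began the analysis of its Cauchy problem.

\medskip\noindent{\bf Rogue peakons}

The peaked solutions of \eqref{eq} do not travel at constant speed. They were found in \cite{Z}, where they are called rogue peakons:
\begin{equation}\label{rp}
u(x,t)=\frac1{t-A}\,e^{-|x-\ln|t-A|-B|}.
\end{equation}
For $t<A$ this is the \emph{negative} rogue peakon, which runs to $x=-\infty$ and blows up at $t=A$. For $t>A$ it is the \emph{positive} rogue peakon, which is global and decays like $1/t$. Peakons with time-dependent amplitude also occur for other equations; see Anco and Recio \cite{AR}.

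\medskip\noindent{\bf Background}

For the CH equation \cite{CH}, singularities appear as wave breaking: the solution stays bounded and its slope does not \cite{CE}. McKean \cite{Mc} characterized the data that break by the sign pattern of $m_0=u_0-u_{0xx}$; see also \cite{JNZ}, and \cite{LYY} for a recent sharp criterion for the Degasperis-Procesi equation. Brandolese \cite{Br} gave a breaking criterion that involves $u_0$ and $u_{0x}$ at a single point. The regularity of certain breaking solutions was determined in \cite{KKY}, and CH peakons are orbitally stable in $H^1$ \cite{CS}. For $-1<b<1$, Holm and Staley \cite{HS} observed numerically that solutions of the $b$-family form ramps and cliffs instead of peakons.

Less is known for \eqref{eq}. In \cite{Z} it is shown to be locally well-posed in a range of Besov spaces, including $H^s$ with $s>3/2$. The solution is global if $m_0\ge0$, and it blows up if $m_0\le0$, $m_0\not\equiv0$. The stability of rogue peakons is left there as an open problem. Chen, Qiao and Zhu \cite{CQZ} placed \eqref{eq} in a family of quadratic equations, for which they gave sufficient conditions for global existence and for blow-up. They also solved the two-peakon system of \eqref{eq}. We know of no earlier necessary and sufficient condition for \eqref{eq}, and of no result on the rate, position or shape of its singularities for $H^s$ data.

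\medskip
We prove the following.
\begin{enumerate}
\item An $H^s$ solution, $s>3/2$, is global exactly when $u_0\ge u_{0x}$ (Theorem \ref{T1}).
\item \emph{Every} non-global $H^s$ solution is asymptotic to the negative rogue peakon \eqref{rp}, with $A$ equal to the life span $T$ and with $B$ replaced by $\kappa-\ln|\ln(T-t)|$ (Theorem \ref{T2}). This is the main result.
\item Global solutions in a class that contains all nonzero $H^2$ data with compactly supported $m_0\ge0$ converge to a plateau (Theorem \ref{T3}). Hence the positive rogue peakon is unstable (Corollary \ref{C}).
\end{enumerate}
The last two statements answer the stability question of \cite{Z} in the $H^1$ norm, for both signs.

Section \ref{S2} reduces \eqref{eq} to a scalar equation along characteristics. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the three results in the order above. The Appendix recalls the local theory that we use.

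\section{The equation along characteristics}\label{S2}

Throughout, $u_0\in H^s(\R)$ with $s>3/2$, and $u$ is the solution with maximal life span $T\in(0,\infty]$ given by Lemma \ref{A1}. Put
\[
w=u-u_x,\qquad w_0=u_0-u_{0x}.
\]
The function $w_0$ is bounded, H\"older continuous and square integrable, and it tends to $0$ at $\pm\infty$. We have
\begin{equation}\label{uw}
u(x,t)=\int_x^\infty e^{x-\xi}w(\xi,t)\,d\xi,\qquad \|u\|_{H^1}=\|w\|_{L^2}.
\end{equation}
In particular $\|u\|_{L^\infty}+\|u_x\|_{L^\infty}\le3\|w\|_{L^\infty}$. Let $q$ be the flow, $q_t=u(q,t)$, $q(x,0)=x$.

The next identity is the integrated form of the conservation of $e^qm(q,t)q_x$ found in \cite{Z}. The use of $e^x(u-u_x)=\int_{-\infty}^xe^\xi m\,d\xi$ along characteristics is classical for the CH equation \cite{Co}.

\begin{lem}\label{Lw}
For $0\le t<T$ we have $e^{q(x,t)}w(q(x,t),t)=e^xw_0(x)$.
\end{lem}
\begin{proof}
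Since $m=(1+\partial_x)w$, equation \eqref{eq} reads $(1+\partial_x)(w_t+um)=0$. The operator $1+\partial_x$ is injective on $\mathscr S'$, so $w_t+um=0$. As $(e^xw)_x=e^xm$, we get $(e^xw)_t+u(e^xw)_x=0$. Here $u$ is $C^1$ and $e^xw$ is continuous. Mollifying in $x$ and using Friedrichs' commutator lemma, we see that $e^xw$ is constant along the flow.
\end{proof}

We label the characteristic starting at $x$ by $\alpha=e^{-x}\in(0,\infty)$, and we set
\begin{equation}\label{def}
r(\alpha,t)=e^{-q(-\ln\alpha,t)},\qquad R(\alpha,t)=\int_0^tr(\alpha,t')\,dt',\qquad N(\alpha)=-\frac{w_0(-\ln\alpha)}{\alpha}.
\end{equation}
Then $r(\cdot,t)$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$, and $r/\alpha$ is bounded on compact subintervals of $[0,T)$. The function $R$ increases in both variables, and $|N(\alpha)|\le\|w_0\|_{L^\infty}/\alpha$.

\begin{lem}\label{Lr}
For $\alpha>0$ and $0\le t<T$,
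\begin{equation}\label{lag}
w(q,t)=-Nr,\qquad r_\alpha=e^{NR},\qquad r_t=\int_0^\alpha Nr\,r_\gamma\,d\gamma .
\end{equation}
\end{lem}
\begin{proof}
The first formula is Lemma \ref{Lw}. From $r_\alpha=rq_x/\alpha$ we obtain $\partial_t\ln r_\alpha=(u_x-u)(q,t)=Nr$. Since $r_\alpha=1$ at $t=0$, the second formula follows. Integrating $r_{\alpha t}=Nrr_\alpha$ from $\alpha=0$, where $r_t=-ur$ vanishes, gives the third.
\end{proof}

\begin{lem}\label{Lb}
Suppose that $T<\infty$.

\emph{(i)} For all $t<T$ we have $\sup_x(-w(x,t))\ge1/(T-t)$.

\emph{(ii)} There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$ and $t<T$,
\[
\alpha/2\le r\le2\alpha,\qquad |Nr|\le1/T,\qquad |NR|\le\ln2 .
\]
\end{lem}
\begin{proof}
(i) Let $\mu(t)=\sup_x(-w)\ge0$ and $\Phi(t)=\exp\int_{t_0}^t\mu$. Along characteristics $\frac{d}{dt}w=-uw$, and $-u\le\mu$ by \eqref{uw}. So $w$ keeps its sign, and $|w|$ grows at most by the factor $\Phi(t)$ between $t_0$ and $t$. Hence $\Phi'\le\mu(t_0)\Phi^2$. If $\mu(t_0)(T-t_0)<1$, then $\Phi$ and $\|w\|_{L^\infty}$ are bounded on $[t_0,T)$. This contradicts Lemma \ref{A2}.

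(ii) Choose $\alpha_0$ such that $|w_0|\le1/(2T)$ on $[-\ln\alpha_0,\infty)$. Let $\mu_0(t)$ be the supremum of $|w(q,t)|$ over the labels $\alpha\le\alpha_0$. By \eqref{uw}, $|u(q,t)|\le\mu_0(t)$ for these labels. The argument in (i) gives $\exp\int_0^t\mu_0\le(1-t/(2T))^{-1}\le2$ and $\mu_0\le1/T$. The three bounds follow.
\end{proof}

\section{Global existence and blow-up}\label{S3}

\begin{thm}\label{T1}
Let $u_0\in H^s(\R)$, $s>3/2$. The solution of \eqref{eq} is global if and only if $u_0-u_{0x}\ge0$ on $\R$. Otherwise
\begin{equation}\label{life}
\frac1{\sup(-w_0)}\le T\le\inf_{n>0}\ 2\Big(n\int_{\{e^xw_0(x)\le-n\}}e^{-x}\,dx\Big)^{-1}<\infty .
\end{equation}
\end{thm}

\begin{re}
The condition says that $\int_{-\infty}^xe^\xi m_0\,d\xi\ge0$ for all $x$, so the theorem contains both criteria of \cite{Z}. Unlike McKean's condition, it allows $m_0$ to change sign any number of times. Positive data can blow up: for $u_0=\varepsilon e^{-x^2}$ one has $w_0=\varepsilon(1+2x)e^{-x^2}$. For the negative rogue peakon, the upper bound in \eqref{life} equals the life span.
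\end{re}

The proof rests on the following inequality, which is also the main tool in Section \ref{S4}.

\begin{lem}\label{Lk}
If $N>0$ somewhere, then $T<\infty$, and for all $n>0$ and $t<T$,
\begin{equation}\label{weak}
\int_{\{N\ge n\}}r_\alpha(\alpha,t)\,d\alpha\le\frac2{n(T-t)} .
\end{equation}
\end{lem}
\begin{proof}
The set $F=\{N\ge n\}$ is bounded and does not depend on time. We may assume that it has positive measure, as it does for small $n$. Let $d(t)=\int_Fr_\alpha\,d\alpha$, which is the measure of $r(F,t)\subset(0,\infty)$. Then
\[
d'=\int_FNr\,r_\alpha\,d\alpha\ge n\int_{r(F,t)}y\,dy\ge n\int_0^dy\,dy=\frac n2d^2 .
\]
Thus $1/d(t)>n(t'-t)/2$ whenever $t<t'<T$. Let $t'\to T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
If $w_0\ge0$, then $w\ge0$ by Lemma \ref{Lw}, and $u\ge0$ by \eqref{uw}. So $q(x,t)\ge x$, and Lemma \ref{Lw} gives $0\le w\le\|w_0\|_{L^\infty}$. By Lemma \ref{A2}, $T=\infty$. If $w_0<0$ somewhere, then $T<\infty$ by Lemma \ref{Lk}. The bounds \eqref{life} are Lemma \ref{Lb}(i) and \eqref{weak} at $t=0$. \hfill$\Box$

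\section{Blow-up profile}\label{S4}

\begin{thm}\label{T2}
Let $u_0\in H^s(\R)$, $s>3/2$, and suppose that $T<\infty$. Then there is $\kappa\in\R$ such that, with
\[
X(t)=\ln(T-t)-\ln|\ln(T-t)|+\kappa,
\]
we have
\begin{equation}\label{prof}
\lim_{t\to T}\big\|(T-t)u(\cdot,t)+e^{-|\cdot-X(t)|}\big\|_{H^1(\R)}=0 .
\end{equation}
Moreover, $|u|+|u_x|\le C(1+e^{-x})$ on $\R\times[0,T)$.
\end{thm}

\begin{re}
In particular $(T-t)\inf_xu\to-1$ and $(T-t)\|u\|_{H^1}\to\sqrt2$. So the amplitude always blows up, and it does so only at $x=-\infty$. Pure wave breaking never occurs. The term $\ln|\ln(T-t)|$ is present for every such solution, although it is absent from \eqref{rp}. In the proof it comes from the continuity of $w_0$, which fails for the peakon.
\end{re}

\subsection{Rescaled variables and upper bounds}

Replacing $u$ by $Tu(x,Tt)$, we may assume that $T=1$; this only changes $\kappa$. Put
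\[
\sigma=-\ln(1-t),\qquad z=(1-t)r,
\]
and regard $z$ and $R$ as functions of $(\alpha,\sigma)$. Then \eqref{lag} becomes
\begin{equation}\label{res}
(1-t)w=-Nz,\qquad R_\sigma=z,\qquad z_\alpha=e^{NR-\sigma},\qquad z_\sigma+z=\int_0^\alpha Nz\,z_\gamma\,d\gamma .
\end{equation}
Let $\alpha_0$ be as in Lemma \ref{Lb}, and let $b=(2+\|w_0\|_{L^\infty})/\alpha_0$. On $(0,\alpha_0]$ we have $|Nz|\le e^{-\sigma}\le2z(\alpha_0,\sigma)/\alpha_0$. On $[\alpha_0,\infty)$ we have $|N|\le\|w_0\|_{L^\infty}/\alpha_0$. Therefore
\begin{equation}\label{crude}
|N|\le b\quad\text{and}\quad z_\sigma+z=\int_0^\alpha Nz\,z_\gamma\,d\gamma\le bz^2\qquad\text{for }\alpha\ge\alpha_0 .
\end{equation}
Also $|w|\le1+be^{-x}$. By \eqref{uw}, this proves the last assertion of the theorem.

From now on $\sigma\ge20$, so that $\sigma-3\ln\sigma\ge\sigma/2$. The positive constants $C,c$ may change from line to line. They depend on the solution, but not on labels or times. Define the set of \emph{active} labels
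\[
E_\sigma=\{\alpha:z_\alpha\ge\sigma^{-3}\}=\{\alpha:NR\ge\sigma-3\ln\sigma\}.
\]
By Lemma \ref{Lb}(ii), $E_\sigma\subset(\alpha_0,\infty)$. Since $|NR|=|w_0(-\ln\alpha)|\,R/\alpha$ and $w_0(-\infty)=0$, the set $E_\sigma$ is compact, and it is bounded locally uniformly in $\sigma$. So we may put
\[
\zeta(\sigma)=\int_{E_\sigma}z_\alpha\,d\alpha,\qquad Q(\sigma)=1+\int_{20}^\sigma\zeta(\nu)\,d\nu,
\]
and $\oR(\sigma)=\max_{E_\sigma}R(\cdot,\sigma)$ when $E_\sigma\ne\emptyset$. For every $\alpha>0$,
\begin{equation}\label{zz}
z(\alpha,\sigma)\le\zeta(\sigma)+\alpha\sigma^{-3},\qquad R(\alpha,\sigma)\le Q(\sigma)+C\alpha .
\end{equation}
The second inequality follows by integrating the first. The plan is to show that $R\sim\ell\sigma^2$, and hence $N\sim1/(\ell\sigma)$, on the part of $E_\sigma$ that carries almost all of $\zeta$.

\begin{lem}\label{L1}
For large $\sigma$, the set $E_\sigma$ is nonempty and contained in $[\alpha_0,C\sigma]$, and
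\begin{equation}\label{up}
c\le\zeta\le\frac{2\oR}{\sigma-3\ln\sigma},\qquad \oR\le\Big(1+\frac C\sigma\Big)Q .
\end{equation}
The limit $\ell=\lim_{\sigma\to\infty}Q/\sigma^2\in[0,\infty)$ exists. In particular $\oR\le C\sigma^2$ and $\zeta\le C\sigma$.
\end{lem}
\begin{proof}
By Lemma \ref{Lb}(i), $\sup_\alpha Nz\ge1$. For $\alpha\le\alpha_0$ we have $Nz\le e^{-\sigma}$. For $\alpha\ge\alpha_0$, \eqref{zz} gives $Nz\le b\zeta+\|w_0\|_{L^\infty}\sigma^{-3}$. Hence $\zeta\ge c$ and $E_\sigma\neq\emptyset$ for large $\sigma$.

On $E_\sigma$ we have $N\ge n:=(\sigma-3\ln\sigma)/\oR$. So \eqref{weak} yields $\zeta\le2/n$.

For $\alpha\in E_\sigma$ we also have $\sigma/2\le NR\le\|w_0\|_{L^\infty}R/\alpha$, so that $\alpha\le CR/\sigma$. Inserting this in \eqref{zz} gives $R\le Q+CR/\sigma$. This completes the proof of \eqref{up}.

It follows that $Q'=\zeta\le(2/\sigma+C\sigma^{-2}\ln\sigma)Q$ almost everywhere. Thus the derivative of $\ln(Q/\sigma^2)$ is bounded above by an integrable function, and $\ell$ exists. Finally $\alpha\le C\oR/\sigma\le C\sigma$ on $E_\sigma$.
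\end{proof}

The next lemma is the only step of the asymptotic analysis that uses H\"older continuity.

\begin{lem}\label{L2}
For large $\sigma$ and all $\alpha>0$, we have $N(\alpha)R(\alpha,\sigma)\le\sigma+C\ln\sigma$.
\end{lem}
\begin{proof}
We may assume that $\alpha\in E_\sigma$. Fix $0<\theta<\min\{1,s-3/2\}$. By \eqref{def}, $N$ is $\theta$-H\"older continuous on $[\alpha_0,\infty)$ with a uniform constant. Let $\delta=\sigma^{-2/\theta}$ and $\gamma\in[\alpha,\alpha+\delta]$. Since $R(\alpha,\sigma)\le C\sigma^2$,
\[
N(\gamma)R(\alpha,\sigma)\ge N(\alpha)R(\alpha,\sigma)-C>0 .
\]
So $N(\gamma)>0$, and we may replace $R(\alpha,\sigma)$ on the left by the larger number $R(\gamma,\sigma)$. By \eqref{res}, \eqref{zz} and Lemma \ref{L1},
\[
\delta\,e^{N(\alpha)R(\alpha,\sigma)-\sigma-C}\le\int_\alpha^{\alpha+\delta}z_\gamma\,d\gamma\le z(\alpha+\delta,\sigma)\le C\sigma .
\]
Take logarithms.
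\end{proof}

\subsection{Lower bounds}

Define the \emph{front} $\beta(\sigma)$, and the value of $R$ there, by
\[
z(\beta(\sigma),\sigma)=\frac1\sigma,\qquad \uR(\sigma)=R(\beta(\sigma),\sigma).
\]
For large $\sigma$ we have $z(\alpha_0,\sigma)<1/\sigma<\zeta\le z(\max E_\sigma,\sigma)$. Hence
\begin{equation}\label{front}
\alpha_0<\beta(\sigma)\le C\sigma,\qquad \uR\le\oR\le C\sigma^2 .
\end{equation}
By \eqref{crude}, $z_\alpha\beta'=-\sigma^{-2}-z_\sigma\ge\sigma^{-1}-(1+b)\sigma^{-2}>0$. So $\beta$ and $\uR$ are increasing for large $\sigma$. Fix $\sigma_*$ such that all the above statements hold for $\sigma\ge\sigma_*$.

\begin{lem}\label{L3}
There is $C_1>0$ such that $f(\sigma)=2\uR(\sigma)/(\sigma+C_1\ln\sigma)$ satisfies
\begin{equation}\label{low}
z(\beta(\tau),\sigma)\ge f(\sigma)\qquad\text{for }\sigma_*\le\sigma\le\tau-3\ln\tau,
\end{equation}
and
\begin{equation}\label{int}
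\Big(1+\frac{12\ln\tau}\tau\Big)\uR(\tau)\ge R(\beta(\tau),\sigma)+\int_\sigma^\tau f(\nu)\,d\nu\qquad\text{for }\sigma_*\le\sigma\le\tau .
\end{equation}
\end{lem}
\begin{proof}
Fix $\tau$ and let $h(\sigma)=1/z(\beta(\tau),\sigma)$. Then $h(\tau)=\tau$ and
\[
h'=h-\frac{z_\sigma+z}{z^2}.
\]
By \eqref{crude}, $h'\ge h-b$, so $h(\sigma)\le\tau e^{\sigma-\tau}+b$ for $\sigma\le\tau$. In particular $h\le1+b$ for $\sigma\le\tau_1:=\tau-\ln\tau$.

Let $\sigma_*\le\sigma\le\tau_1$. Split the integral in \eqref{res} at $\beta(\sigma)\le\beta(\tau)$. By \eqref{crude}, the part below $\beta(\sigma)$ is at most $b\sigma^{-2}$. Above $\beta(\sigma)$, Lemma \ref{L2} gives $N\le(\sigma+C\ln\sigma)/\uR(\sigma)$. Since $\sigma^{-2}\le C/\uR(\sigma)$, we obtain
\[
h'\ge h-b\sigma^{-2}h^2-\frac{\sigma+C\ln\sigma}{2\uR(\sigma)}\ge h-\frac{\sigma+C\ln\sigma}{2\uR(\sigma)} .
\]
We integrate from $\sigma$ to $\tau_1$ and use that $\uR$ is increasing:
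\[
h(\sigma)\le(1+b)e^{\sigma-\tau_1}+\frac1{2\uR(\sigma)}\int_\sigma^\infty e^{\sigma-\nu}(\nu+C\ln\nu)\,d\nu .
\]
The integral is at most $\sigma+C\ln\sigma$. If $\sigma\le\tau-3\ln\tau$, then $e^{\sigma-\tau_1}\le\tau^{-2}\le C/\uR(\sigma)$. This proves \eqref{low}.

Next, $\uR(\tau)=R(\beta(\tau),\sigma)+\int_\sigma^\tau z(\beta(\tau),\nu)\,d\nu$. We apply \eqref{low} for $\nu\le\tau-3\ln\tau$. The remaining interval has length at most $3\ln\tau$, and $f\le4\uR(\tau)/\tau$ on it. This gives \eqref{int}.
\end{proof}

\begin{lem}\label{L4}
We have $\ell>0$, and as $\sigma\to\infty$,
\[
\uR\sim\ell\sigma^2,\qquad \oR\sim\ell\sigma^2,\qquad \zeta\sim2\ell\sigma .
\]
\end{lem}
\begin{proof}
{\bf Step 1. Quadratic growth of $\uR$.} Let $J(\tau)=\uR(\sigma_*)+\int_{\sigma_*}^\tau f$. By \eqref{int} with $\sigma=\sigma_*$, we have $(1+12\tau^{-1}\ln\tau)\uR(\tau)\ge J(\tau)$. Therefore
\[
J'=f\ge\Big(\frac2\tau-\frac{C\ln\tau}{\tau^2}\Big)J .
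\]
So $J\ge c\tau^2$, and $\uR\ge c\tau^2$. By \eqref{up} and \eqref{front},
\begin{equation}\label{g}
0<g:=\liminf\frac{\uR}{\sigma^2}\le\limsup\frac{\oR}{\sigma^2}\le\ell .
\end{equation}

{\bf Step 2. The front soon passes all active labels.} Let $\alpha\in E_\sigma$, so that $N(\alpha)\ge\sigma/(2\oR(\sigma))\ge c/\sigma$. Suppose that $\tau\ge\sigma$ and $\alpha\ge\beta(\tau)$. For large $\sigma$, Lemma \ref{L2} and Step 1 give
\[
2\tau\ge N(\alpha)R(\alpha,\tau)\ge N(\alpha)\uR(\tau)\ge c\tau^2/\sigma,
\]
that is, $\tau\le C\sigma$. Hence there is $K>1$ such that $E_\sigma\subset(0,\beta(\tau))$ whenever $\sigma$ is large and $\tau\ge K\sigma$. In that case $\oR(\sigma)\le R(\beta(\tau),\sigma)$.

{\bf Step 3. Proof that $g=\ell$.} Choose $\tau_j\to\infty$ with $\uR(\tau_j)/\tau_j^2\to g$, and put $\sigma_j=\tau_j/K$. We have $f(\nu)\ge(2g-o(1))\nu$. By Step 2 and \eqref{int}, uniformly for $\sigma\in[\sigma_j/2,\sigma_j]$,
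\[
\oR(\sigma)\le(g+o(1))\tau_j^2-(g-o(1))(\tau_j^2-\sigma^2)=(g+o(1))\sigma^2 .
\]
By \eqref{up}, $\zeta\le(2g+o(1))\sigma$ on this interval. Integrating, we find
\[
(\ell+o(1))\tfrac34\sigma_j^2=Q(\sigma_j)-Q(\sigma_j/2)\le(g+o(1))\tfrac34\sigma_j^2 .
\]
So $\ell\le g$. Together with \eqref{front} and \eqref{g}, this gives the asymptotics of $\uR$ and $\oR$.

{\bf Step 4. Asymptotics of $\zeta$.} The upper bound follows from \eqref{up}. For the lower bound, take $\tau=2\sigma$ in \eqref{low}, and use \eqref{zz} and \eqref{front}:
\[
\zeta(\sigma)\ge z(\beta(2\sigma),\sigma)-\beta(2\sigma)\sigma^{-3}\ge f(\sigma)-C\sigma^{-2}=(2\ell+o(1))\sigma .
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Set $\kappa=-\ln(2\ell)$, so that $X=-\sigma-\ln(2\ell\sigma)$. At the point $x=q$ we have
\[
y:=e^{X-x}=\frac{z}{2\ell\sigma},\qquad |dx|=\frac{dy}y=\frac{dz}z .
\]
Regard $W=(1-t)w=-Nz$ as a function of $y$. The operator $1-\partial_x$ maps $e^{-|x-X|}$ to $2y\mathbf 1_{(0,1)}(y)$. By \eqref{uw}, it therefore suffices to prove that
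\begin{equation}\label{goal}
\int_0^\infty\big|W+2y\mathbf 1_{(0,1)}\big|^2\,\frac{dy}y\to0 .
\end{equation}
We divide the labels into three classes.

\emph{Labels outside $E_\sigma$.} By Lemma \ref{Lb}(ii), \eqref{zz} and Lemma \ref{L1}, we have $z\le C\sigma\alpha$ for all $\alpha$. So the contribution of these labels to $\int W^2\,dy/y$ is
\[
\int_{(0,\infty)\setminus E_\sigma}N^2z\,z_\alpha\,d\alpha\le C\sigma^{-2}\int_0^\infty N^2\alpha\,d\alpha=C\sigma^{-2}\|w_0\|_{L^2}^2 .
\]

\emph{Labels in $E_\sigma$ below $\beta(\sigma)$.} Here $|N|\le b$ and $z\le1/\sigma$. The contribution is at most $b^2\sigma^{-2}$.

\emph{Labels in $E_\sigma\cap[\beta(\sigma),\infty)$.} Here $\uR\le R\le\oR$, and $NR=\sigma+O(\ln\sigma)$ by Lemma \ref{L2} and the definition of $E_\sigma$. By Lemma \ref{L4}, $\ell\sigma N\to1$ uniformly. Hence $W=-(2+o(1))y$ uniformly on the image $S_\sigma$ of these labels under $y$.

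The measure of $S_\sigma$ is $(\zeta+O(1/\sigma))/(2\ell\sigma)$, which tends to $1$. By \eqref{zz} and Lemma \ref{L1}, $S_\sigma\subset(0,1+o(1))$. So the symmetric difference of $S_\sigma$ and $(0,1)$ is bounded, and its measure tends to $0$. Thus both $W+2y\mathbf 1_{S_\sigma}$ and $y(\mathbf 1_{S_\sigma}-\mathbf 1_{(0,1)})$ tend to $0$ in $L^2(dy/y)$. This proves \eqref{goal}. \hfill$\Box$

\section{Long-time behavior and stability of rogue peakons}\label{S5}

We turn to global solutions. The limit profile is determined by the quantity $\int e^xm\,dx$, whose conservation was noted in \cite{Z}.

\begin{thm}\label{T3}
Let $u_0\in H^2(\R)$ satisfy $u_0\ge u_{0x}$. Suppose that
\[
\int_0^\infty xe^x|m_0|\,dx<\infty,\qquad I:=\int_\R e^xm_0\,dx>0 .
\]
Then for every $L>0$, as $t\to\infty$,
\[
t\,u(y+\ln t,t)\longrightarrow\phi(y):=\min\Big\{1,\frac I2e^{-y}\Big\}\qquad\text{in }H^1(-L,\infty).
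\]
\end{thm}
\begin{proof}
Let $M=-N\ge0$, so that $M(e^{-x})=\int_{-\infty}^xe^\xi m_0\,d\xi$. Put
\[
\omega(\alpha)=\int_{-\ln\alpha}^\infty e^\xi|m_0|\,d\xi .
\]
Then $|M-I|\le\omega(\alpha)$ on $(0,\alpha]$, and $x\mapsto\omega(e^{-x})$ is bounded and integrable on $(0,\infty)$. In this proof we write $\tau=\ln t$ and $z=tr$. By \eqref{lag},
\begin{equation}\label{fw}
tw=Mz,\qquad p:=z_\alpha=te^{-MR},\qquad p_\tau=p(1-Mz).
\end{equation}
Moreover $(1/r)_t=r^{-2}\int_0^\alpha Mr\,r_\gamma\,d\gamma$, which gives
\begin{equation}\label{ric}
\frac t2\inf_{(0,\alpha]}M\le\frac1{r(\alpha,t)}-\frac1\alpha\le\frac t2\sup_{(0,\alpha]}M .
\end{equation}

{\bf Step 1. Small labels.} Fix $\alpha_1$ with $\omega(\alpha_1)\le I/4$. Let $t$ be large and $\eta=t^{-1/10}$. By \eqref{ric},
\[
\Big|\frac1{z(\eta,\tau)}-\frac I2\Big|\le t^{-9/10}+\frac12\omega(\eta).
\]
For $\gamma\in[\eta,\alpha_1]$, the monotonicity of $R$ and \eqref{ric} give
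\[
M(\gamma)R(\gamma,t)\ge\frac{3I}4\int_0^t\frac{dt'}{t^{1/10}+5It'/8}\ge\frac{27}{25}\ln t-C .
\]
So $p\le Ct^{-2/25}$ on $[\eta,\alpha_1]$. Consequently $z(\eta,\tau)$ and $z(\alpha_1,\tau)$ both tend to $2/I$, and
\begin{equation}\label{bd}
\int_0^\infty\big(z(\alpha_1,\tau)-2/I\big)^2\,d\tau<\infty .
\end{equation}

{\bf Step 2. A Lyapunov functional.} Let $\alpha_2\in(\alpha_1,\infty]$ be the first zero of $M$, with $\alpha_2=\infty$ if there is none. For $\alpha_1\le\alpha<\alpha_2$ define
\[
Z(\alpha)=\max\Big\{\frac2I,\ \max_{[\alpha_1,\alpha]}\frac1M\Big\},\qquad P=Z' .
\]
Then $Z(\alpha_1)=2/I$ and $Z\ge1/M$. Since $M\le\|w_0\|_{L^\infty}/\alpha$, we have $Z\to\infty$ as $\alpha\to\alpha_2$. As $M\in H^1_{\rm loc}$, the function $Z$ is locally absolutely continuous, and $0\le P\le|(1/M)'|\in L^2_{\rm loc}$. Also $P=0$ on the open set where $Z>1/M$.

The last equation in \eqref{fw} is a system of Lotka-Volterra type for $p$, and we use the corresponding functional of Volterra (see \cite{Goh}). Fix $\alpha\in(\alpha_1,\alpha_2)$ and set
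\[
\mathcal L(\tau)=\int_{\alpha_1}^\alpha\frac{p-P\ln p}M\,d\gamma,\qquad D(\tau)=\int_{\alpha_1}^\alpha\Big(Z-\frac1M\Big)p\,d\gamma\ge0 .
\]
Since $p-P\ln p\ge P-P\ln P\ge-P^2$, the functional $\mathcal L$ is bounded below. Using $p-P=(z-Z)_\gamma$ and $P(Z-1/M)=0$, we compute
\[
\mathcal L'=\int_{\alpha_1}^\alpha(p-P)\Big(\frac1M-z\Big)d\gamma
=-\frac12\big(z(\alpha,\tau)-Z(\alpha)\big)^2+\frac12\Big(z(\alpha_1,\tau)-\frac2I\Big)^2-D .
\]
By \eqref{bd}, both $(z(\alpha,\cdot)-Z(\alpha))^2$ and $D$ are integrable on $(0,\infty)$. By \eqref{ric}, $z(\alpha,\cdot)$ is bounded. Then \eqref{fw} shows that $z_\tau(\alpha,\cdot)$ and $D'$ are bounded. Hence $z(\alpha,\tau)\to Z(\alpha)$ and $D\to0$.

This holds for each $\alpha$, the functions $z(\cdot,\tau)$ are increasing, and $Z$ is continuous. So $z\to Z$ uniformly on $[\alpha_1,\alpha]$, and
\begin{equation}\label{plat}
\int_{\alpha_1}^\alpha|Mz-1|\,p\,d\gamma\le C\Big(\max_{[\alpha_1,\alpha]}|z-Z|+D\Big)\to0 .
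\end{equation}

{\bf Step 3. Conclusion.} Choose $\alpha$ with $Z(\alpha)>e^L$. At $x=y+\ln t$ we have $z=e^{-y}$. Regard $W=tw=Mz$ as a function of $z$. The labels in $(0,\eta]$ fill an interval $(0,2/I+o(1)]$, on which $W=(I+o(1))z$. The labels in $[\eta,\alpha_1]$ fill an interval of length $o(1)$. Together with \eqref{plat}, this gives
\[
W\to W_*:=Iz\mathbf 1_{(0,2/I)}+\mathbf 1_{(2/I,\infty)}\qquad\text{in }L^1((0,e^L),dz).
\]
Since $|W-W_*|\le Cz$ on this interval, the convergence also holds in $L^2((0,e^L),dz/z)$, that is, in $L^2((-L,\infty),dy)$. Finally $W_*=\phi-\phi'$, and $\|v\|_{H^1(-L,\infty)}\le\|v-v'\|_{L^2(-L,\infty)}$ for every $v\in H^1(-L,\infty)$.
\end{proof}

Rogue peakons change their size, so we measure stability by the relative distance to the family of all peakons:
\[
\operatorname{dist}(v)=\inf_{a,\xi\in\R}\frac{\|v-ae^{-|\cdot-\xi|}\|_{H^1}}{\|v\|_{H^1}}\in[0,1].
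\]

\begin{cor}\label{C}
\emph{(i)} Let $a>0$ and $u_0\in H^s$, $s>3/2$, with $\|u_0+ae^{-|x|}\|_{H^1}<\sqrt2\,a$. Then $T<\infty$, \eqref{prof} holds, and $\operatorname{dist}(u(t))\to0$ as $t\to T$.

\emph{(ii)} Every solution in Theorem \ref{T3} satisfies $\operatorname{dist}(u(t))\to1$ as $t\to\infty$.

\emph{(iii)} Every $H^1$ neighborhood of $e^{-|x|}$ contains smooth data that satisfy the hypotheses of Theorem \ref{T3}, and also smooth data that blow up. In particular, the positive rogue peakon is orbitally unstable.
\end{cor}
\begin{proof}
(i) By \eqref{uw}, the norm in the hypothesis equals $\|w_0+2ae^{-x}\mathbf 1_{x>0}\|_{L^2}$. This is at least $\sqrt2\,a$ if $w_0\ge0$. So Theorems \ref{T1} and \ref{T2} apply.

(ii) As in \cite{CS}, $\|v-ae^{-|\cdot-\xi|}\|_{H^1}^2=\|v\|_{H^1}^2-4av(\xi)+2a^2$. Hence
\[
\operatorname{dist}(v)^2=1-2\|v\|_{L^\infty}^2/\|v\|_{H^1}^2 .
\]
By \eqref{nonloc}, $u_t+uu_x\le-u^2/2$, so $0\le u\le2/t$. On the other hand, Theorem \ref{T3} gives $t\|u(t)\|_{H^1}\to\infty$, because $\phi\notin L^2(\R)$.

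(iii) Let $\rho\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. Let $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$ for $0<\delta<1$. The datum $u_0=\rho_\delta*e^{-|\cdot|}$ has $m_0=2\rho_\delta$, so Theorem \ref{T3} applies to it. The datum $v_0=u_0-\delta(\rho*e^{-|\cdot|})(\cdot+3)$ has $(v_0-v_{0x})(-2)<0$, so its solution blows up. Both data tend to $e^{-|x|}$ in $H^1$ as $\delta\to0$.
\end{proof}

\section{Conclusion and open problems}

The sign of $u_0-u_{0x}$ decides whether an $H^s$ solution of \eqref{eq} is global. The two branches of the rogue peakon play opposite roles. The negative branch describes every singularity, up to a log-log shift of its position. The positive branch is unstable: its smooth approximations either blow up or, under the hypotheses of Theorem \ref{T3}, spread into a plateau.

Theorem \ref{T3} does not cover all global solutions. We have not treated data with $I=0$, or data with a heavier right tail. We have also not determined the rate of convergence in \eqref{prof}, or whether \eqref{prof} holds in the critical space $B^{3/2}_{2,1}$, where $w_0$ need not be H\"older continuous.

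\section*{Appendix}
\setcounter{lem}{0}\setcounter{equation}{0}
\renewcommand{\thelem}{A.\arabic{lem}}
\renewcommand{\theequation}{A.\arabic{equation}}

We collect the known facts used above. The nonlocal form of \eqref{eq}, given in \cite[Section 2]{Z}, can be written as
\begin{equation}\label{nonloc}
u_t+uu_x+\frac12u^2+\int_x^\infty e^{x-\xi}\Big(\frac12u^2+u_\xi^2\Big)d\xi=0 .
\end{equation}

\begin{lem}[{\cite[Theorem 2.1 and its proof]{Z}}]\label{A1}
Let $u_0\in H^s(\R)$, $s>3/2$. Then \eqref{eq} has a unique maximal solution $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. The life span $T$ is bounded below by a positive number that depends only on $s$ and on an upper bound for $\|u_0\|_{H^s}$.
\end{lem}

\begin{lem}[{\cite[Section 4.1]{CQZ}}]\label{A2}
If $\|u(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\le\Lambda$ on $[0,T)$, then $\|u(t)\|_{H^s}\le e^{C\Lambda t}\|u_0\|_{H^s}$ on $[0,T)$. Consequently, by Lemma \ref{A1} and \eqref{uw}, if $T<\infty$ then $\|u(t)-u_x(t)\|_{L^\infty}$ is unbounded on $[0,T)$.
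\end{lem}

\begin{thebibliography}{99}
\bibitem{AR} S. C. Anco and E. Recio, Accelerating dynamical peakons and their behaviour, arXiv:1902.05171.
\bibitem{Br} L. Brandolese, Local-in-space criteria for blowup in shallow water and dispersive rod equations, Comm. Math. Phys. 330 (2014), 401--414.
\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, Phys. Rev. Lett. 71 (1993), 1661--1664.
\bibitem{CQZ} Y. Chen, Z. Qiao and M. Zhu, Peakon solutions and analytical properties for the Camassa-Holm type equations with quadratic nonlinearities, arXiv:2605.20773.
\bibitem{Co} A. Constantin, Existence of permanent and breaking waves for a shallow water equation: a geometric approach, Ann. Inst. Fourier 50 (2000), 321--362.
\bibitem{CE} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, Acta Math. 181 (1998), 229--243.
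\bibitem{CS} A. Constantin and W. A. Strauss, Stability of peakons, Comm. Pure Appl. Math. 53 (2000), 603--610.
\bibitem{Goh} B. S. Goh, Global stability in many-species systems, Amer. Naturalist 111 (1977), 135--143.
\bibitem{HS} D. D. Holm and M. F. Staley, Wave structure and nonlinear balances in a family of evolutionary PDEs, SIAM J. Appl. Dyn. Syst. 2 (2003), 323--380.
\bibitem{JNZ} Z. Jiang, L. Ni and Y. Zhou, Wave breaking of the Camassa-Holm equation, J. Nonlinear Sci. 22 (2012), 235--245.
\bibitem{KKY} Y. Kim, B. Kwon and J. Yoon, Sharp regularity of gradient blow-up solutions in the Camassa-Holm equation, arXiv:2412.00558.
\bibitem{LYY} Z. Luo, W. Ye and Z. Yin, A sharp criterion for finite-time blow-up and global existence in the Degasperis-Procesi equation, arXiv:2611.39877.
\bibitem{Mc} H. P. McKean, Breakdown of a shallow water equation, Asian J. Math. 2 (1998), 867--874.
\bibitem{XQZ} B. Xia, Z. Qiao and R. Zhou, A synthetical two-component model with peakon solutions, arXiv:1301.3216.
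\bibitem{Z} M. Zhu, Z. Zeng, Z. Jiang, B. Xia and Z. Qiao, Rogue peakon, well-posedness, ill-posedness and blow-up phenomenon for an integrable Camassa-Holm type equation, arXiv:2308.11508. A journal version appeared in Adv. Nonlinear Anal. 15 (2026), 20250139; our citations refer to the arXiv version.
\end{thebibliography}

\end{document}
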